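# The universal law for unlabelled specifications: the Set operator, systems, and monadic second-order classes of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, Burris and Yeats proved the law $t(n)\sim c\rho^{-n}n^{-3/2}$ for a single nonlinear equation built from sequences, multisets and cycles. We extend it to all restrictions of the Set operator, to general rules on multiplicities, and to irreducible systems. For reducible systems we determine the possible exponents at convergent singularities. Finally, we obtain asymptotic laws for every system of sequences, multisets and sets with eventually periodic restrictions, and hence for every monadic second-order class of unlabelled rooted trees.

## 1. Previous results

Bell, Burris and Yeats [2, Theorem 75] consider a nonlinear recursion $w=A(z)+\Theta(w)$. Here $\Theta$ is built from open power series (defined below) and the operators $\mathrm{Seq}_M$, $\mathrm{MSet}_M$, $\mathrm{Cycle}_M$, $\mathrm{DCycle}_M$. For cycles they require that $M$ be finite or $\sum_{m\in M}1/m=\infty$. They prove that, on its support, the solution satisfies
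$$t(n)\sim c\,\rho^{-n}n^{-3/2}.\tag{$\star$}$$
Their proof needs an equation with nonnegative coefficients. This excludes $\mathrm{Set}_M$, since for example $\mathrm{Set}_2[T]=\frac12(T(z)^2-T(z^2))$. Their open problems include the following.

- **Q2.** Can the operators $\mathrm{Set}_M$ be added? Even identity trees with outdegrees at most $m$ are left open for every $m\ge3$.
- **Q4.** Find large families of systems that satisfy $(\star)$ or another law.
- **Q5.** Does every monadic second-order (MSO) class of trees split into finitely many classes, each with a nice law on its support?

The best related results that I know are these.

- **Systems with nonnegative coefficients.** Drmota, Lalley and Woods [6, 12, 14] treat irreducible systems; see also [3]. Banderier and Drmota [1] obtain dyadic exponents for reducible polynomial or entire systems. Pivoteau and Salvy [13] treat general *labelled* specifications, with coefficient asymptotics in the algebraic-logarithmic case.
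- **The unlabelled Set operator.** The law is known for particular equations, such as identity trees [10] and the case $m=2$ of Q2 [2]. Genitrini [8] gives full expansions for $T=\zeta(z)e^T$ under the hypothesis $\zeta'(\rho)\ne0$.
- **MSO classes.** Woods [14] treats classes with the same radius of convergence as the class of all trees. Structure and ratio theorems for radius at least $1$ are in [4].

## 2. New results

Let $\mathcal D=z\mathbb N[[z]]$, and let $\unrhd$ denote coefficientwise inequality. We view $A\in\mathcal D$ as a collection with $a_n$ objects of size $n$. For a symmetric function $F$, let $F[A]$ be its evaluation with one variable $z^n$ for each object of size $n$. Thus the power sums give $p_d[A]=A(z^d)$. The monomial function $m_\lambda[A]$ counts multisets whose multiplicities are the parts of $\lambda$. Throughout, $M$ is a nonempty set of positive integers.

A **construction** is one of the following.

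- **Elementary.** A series $E\in\mathbb N[[z,w_1,\dots,w_m]]$ with $E(0)=0$ that converges near $0$ and is *open*: if it converges at a point with positive coordinates, it converges at a point with strictly larger coordinates. Polynomials and $\mathrm{Seq}_M=\sum_{m\in M}w^m$ are examples. We list only the arguments that actually occur.
- **Multiplicity rule.** A sum $\sum_{\lambda\neq\emptyset}c_\lambda m_\lambda$ with bounded $c_\lambda\in\mathbb N$, where $c_\lambda>0$ for some $\lambda$ having a part $1$. Examples are $\mathrm{MSet}_M$, $\mathrm{Set}_M$, "no object occurs more than $r$ times", and "exactly $r$ distinct objects occur".
- **Cycle.** $\mathrm{Cycle}_M$ or $\mathrm{DCycle}_M$, the sum over $m\in M$ of the dihedral or cyclic cycle index.

A **system** is a list of equations $Y_i=F_i[Y]$, $1\le i\le k$, each applying one construction to some of the unknowns. Nested terms are handled by introducing an unknown for each subterm.

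Let $L_{ij}$ be the coefficient of the linear term $Y_j$ in $F_i$. The system is **well founded** if $L$ is nilpotent. It then has a unique solution $T\in\mathcal D^k$ (Lemma 2), and we write $T_i=\sum t_i(n)z^n$.

Draw an edge $i\to j$ if $Y_j$ occurs in $F_i$. A **component** is a strongly connected component of this graph, and it is **cyclic** if it contains an edge.

Let $\partial_j$ mean $\partial/\partial w_j$ for an elementary construction. For a symmetric function it means $\partial/\partial p_1$ if the argument is $Y_j$, and $0$ otherwise. A component $C$ is **nonlinear** if $\partial_j\partial_lF_i\ne0$ for some $i,j,l\in C$. This can be read off the equations. For example, a standard operator restricted to $M$ has nonzero second derivative exactly when $M\ne\{1\}$.

A well-founded system is **admissible** if:

1. no $T_i$ is zero (zero unknowns are to be deleted before the hypotheses are checked);
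2. whenever $F_i$ is a cycle construction with $M$ infinite and argument *outside* the component of $i$, we have $\sum_{m\in M}1/m=\infty$.

**Theorem A.** *Let $C$ be a nonlinear component of an admissible system, from which no other nonlinear component can be reached. Then there are $\rho\in(0,1)$, $q\ge1$ and $c_i>0$ such that, for $i\in C$ and $d_i=\min\operatorname{supp}T_i$,*
$$t_i(n)\sim c_i\rho^{-n}n^{-3/2}\qquad(n\equiv d_i \bmod q),$$
*and $t_i(n)=0$ for all other $n$.*

The constants are given in (7). As in [2], call a term $\Theta(w)$ *retro* if $[z^n]\Theta(A)$ depends only on $a_1,\dots,a_{n-1}$. Call it *nonlinear* if some construction in it has a nonzero second derivative in its arguments that contain $w$.

**Corollary A′ (answer to Q2).** *Let $\Theta(w)$ be a nonlinear retro term built from the constructions above, including any $\mathrm{Set}_M$. Suppose that no $w$-free subterm is zero, and that cycles applied to $w$-free subterms have $M$ finite or $\sum_{m\in M}1/m=\infty$. Then the solution $T$ of $w=\Theta(w)$ is a polynomial or satisfies $(\star)$ on its support. It can be a polynomial only if some subterm vanishes at $T$.*

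This contains the integral case of [2, Theorem 75]; the real case is covered at the end of §5. It also removes the condition on $M$ for cycles inside the recursion. The polynomial alternative is necessary, since $w=z+\mathrm{Set}_2[w]$ has solution $z$.

In particular, identity trees with outdegrees in $\{0\}\cup M$ satisfy $(\star)$ whenever $1\in M\ne\{1\}$.

**Theorem B.** *In any admissible system, suppose $T_i$ has radius $\rho<\infty$ and $T_i(\rho)<\infty$. There is $Q$ such that on each residue class modulo $Q$, either $t_i(n)=O(r^{-n})$ for some $r>\rho$, or*
$$t_i(n)\sim c\,\rho^{-n}n^{-1-2^{-\nu}},\qquad c>0.$$
*Here $\nu\ge1$ is an integer, at most the largest number of nonlinear components on a path from $i$. If $i$ lies in a nonlinear component, the convergence hypothesis is automatic, and the second alternative holds with one value of $\nu$ on all classes that meet the support.*

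All $\nu$ already occur for polynomial systems [1]. Thus Set creates no new exponents at these singularities.

Our last theorem needs neither nonlinearity nor convergence at the radius. Let $f=\sum f_nz^n\in\mathcal D$ have radius $\rho\in(0,1]$ and support in $d+Q\mathbb Z$.

We say $f$ has **power type**, with modulus $Q$, if $f_n\sim c\rho^{-n}n^{\beta-1}$ on that class. Here $c>0$, and $\beta$ is a positive dyadic rational or one of $-\frac12,-\frac14,-\frac18,\dots$.

For $0<r<\rho$ let $X$ have distribution $\mathbb P(X=n)=f_nr^n/f(r)$, mean $\mu=\mu(r)$ and standard deviation $\sigma=\sigma(r)$. Put $\delta=\log(\rho/r)$, and let $\mathcal N$ be the standard normal density. We say $f$ has **saddle type**, with modulus $Q$, if as $r\uparrow\rho$:

- **(S1)** $\delta\sigma\to\infty$ and $\log\mu=o(\log f(r))$;
- **(S2)** $\mathbb E\,e^{y(X-\mu)/\sigma}=O(1)$ for each real $y$;
- **(S3)** $\sigma\,\mathbb P(X=n)=Q\,\mathcal N((n-\mu)/\sigma)+o(1)$, uniformly for $n\in d+Q\mathbb Z$.

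Choosing $r_n$ with $\mu(r_n)=n$ in (S3) gives Hayman's formula [11] on the class:
$$f_n\sim\frac{Q\,f(r_n)}{\sqrt{2\pi}\,\sigma(r_n)\,r_n^{\,n}}.$$
Call $f$ **regular** if it is a monomial $z^d$, or has power type, or has saddle type.

**Theorem C.** *Consider any well-founded system built from polynomials, $\mathrm{Seq}_M$, $\mathrm{MSet}_M$ and $\mathrm{Set}_M$, with every $M$ eventually periodic. Then every $T_i$ is a finite sum of regular series.*

**Corollary C′.** *The generating function $\sum t(n)z^n$ of every MSO class of unlabelled rooted trees is a finite sum of regular series. In particular, there is $Q$ such that on each class modulo $Q$, either $t(n)$ is eventually zero or $t(n+Q)/t(n)$ converges.*

This answers Q5, with "nice law" meaning a power law or Hayman's formula. Power laws alone cannot suffice, because trees of height at most two are counted by the partition function. Theorem C makes no claim about cycles.

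**Method.** The identity $\partial\,\mathrm{Set}_m=\mathrm{Set}_{m-1}$ was noted in [2]. The Perron–Frobenius reduction, the induction over components and the splitting into residue classes follow [1, 6, 12, 14]. The main new ingredients are inequality (1) and Lemma 8. Together they replace every sign assumption on the $z$-derivative of the equation.

## 3. Positivity along the solution

**Lemma 1.** *Let $F$ be a construction or an iterated derivative of one, and let $A,B\in\mathcal D^k$.*

*(a) $F[A+B]\unrhd F[A]+\sum_j(\partial_jF)[A]\,B_j$, and all these series lie in $\mathbb N[[z]]$.*

*(b) Suppose $F\ne0$ and its arguments $A_j$ are nonzero. If $F$ is not elementary, suppose also that its argument is not a polynomial. Then $F[A]\ne0$.*

*Proof.* For power series, (a) is Taylor's formula and (b) is clear.

The other constructions are $\mathbb N$-combinations of the $m_\lambda$; for cycles this is Pólya's theorem. For two alphabets $x,y$ we have $p_d(x,y)=p_d(x)+p_d(y)$. Hence the part of $F(x,y)$ of degree one in $y$ is $(\partial F)(x)\,p_1(y)$.

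It follows that $\partial m_\lambda$ is obtained by deleting a part $1$ from $\lambda$, and is zero if there is no such part. So derivatives remain $\mathbb N$-combinations of the $m_\lambda$. Discarding the terms of degree at least two in $y$ gives (a). Part (b) holds because no $m_\lambda$ vanishes on infinitely many objects. ∎

**Lemma 2.** *A well-founded system has a unique solution in $\mathcal D^k$, and it converges near $0$.*

*Proof.* The coefficient of $z^n$ in the system reads $t(n)=Lt(n)+b_n$, where $b_n\in\mathbb N^k$ is a nondecreasing function of the earlier coefficients. Since $(I-L)^{-1}$ has entries in $\mathbb N$, there is a unique solution.

A non-elementary construction with linear coefficient $c$ satisfies $F[A]\unlhd cA+K\sum_{m\ge2}A^m$ for some integer $K$. Replacing it by this majorant gives an analytic system with the same $L$. Its solution converges near $0$ by the implicit function theorem, and dominates $T$ by induction on $n$. ∎

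Fix an admissible system, and put $J_{ij}=(\partial_jF_i)[T]$, so that $J(0)=L$. Write $A^{\le N}$ and $A^{>N}$ for the parts of a series of degree at most $N$ and greater than $N$.

Apply Lemma 1(a) with $A=T^{\le N}$ and $B=T^{>N}$. Since $(\partial_jF)[A]$ agrees with $(\partial_jF)[T]$ through degree $N$, we get
$$F[T]\unrhd\sum_j\big((\partial_jF)[T]\big)^{\le N}\,T_j^{>N}\qquad\text{for every }F=\partial^\alpha F_i.\tag{1}$$
Informally, an object larger than its whole context can be inserted without creating a repetition.

If $i\to j$ and $T_j$ is not a polynomial, then $J_{ij}\ne0$ by Lemma 1(b), and (1) gives
$$t_i(n+m)\ge t_j(n)\qquad(m\in\operatorname{supp}J_{ij},\ n>m).\tag{2}$$
So convergence of $T_i$ at a positive point implies convergence of every $T_j$ reachable from $i$.

A *weight* of a walk is a sum of one element of $\operatorname{supp}J_{ij}$ for each of its steps $i\to j$. Closed walks have positive weights because $J(0)$ is nilpotent. The **period** of a cyclic component is the gcd of the weights of its closed walks. Subscripts $C$ denote subvectors and principal submatrices, and $\operatorname{spr}$ is the spectral radius.

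**Lemma 3.** *If $C$ is cyclic, the series $T_i$ ($i\in C$) are not polynomials and have a common radius $\rho$. The entries of $J_C$ are bounded on $(0,\rho)$.*

*Proof.* If one of these series is a polynomial, then by (2) so are all series reachable from it. Along an edge $i\to j$ of $C$ we then have $\deg T_i\ge\deg T_j$, strictly unless $L_{ij}>0$. For elementary $F_i$ this holds because no argument is zero. For symmetric $F_i$, some contributing $m_\lambda[T_j]$ is nonzero, and by symmetry one of its terms uses a largest object. Going around a cycle contradicts the nilpotence of $L$.

The radii agree by (2). For $0<x<\rho$, (1) gives
$$T_C^{>N}(x)\ge J_C^{\le N}(x)\,T_C^{>N}(x).$$
The vector $T_C^{>N}(x)$ is positive, so $\operatorname{spr}J_C^{\le N}(x)\le1$. Letting $N\to\infty$, the product of the $J_{ij}(x)$ along any closed walk is at most $1$. Each factor is positive and nondecreasing in $x$, so each is bounded. ∎

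**Lemma 4.** *Let $C$ be nonlinear, with radius $\rho$ and period $q$. Then $T_C(\rho)$ is finite, $\rho<1$, and each $T_i$ ($i\in C$) is supported on one class modulo $q$.*

*Proof.* Choose $i,j,l\in C$ with $H=(\partial_j\partial_lF_i)[T]\ne0$. By (1), $J_{ij}\unrhd H^{\le N}T_l^{>N}$. Lemma 3 then gives $T_l(\rho)<\infty$, and (2) extends this to $C$. An integer series that is not a polynomial diverges at $1$, so $\rho<1$.

Call a series *pure* if it is supported on one class modulo $q$. We claim that if $F$ is as in (1), $F[T]$ is pure, $m\in C$ and $\partial_mF\ne0$, then $T_m$ is pure. Take distinct $a,b\in\operatorname{supp}T_m$, and obtain $A$ from $T$ by subtracting $z^a+z^b$ in coordinate $m$. By Lemma 1,
$$F[T]\unrhd(\partial_mF)[A]\,(z^a+z^b),\qquad(\partial_mF)[A]\ne0.$$
Hence $a\equiv b\pmod q$, proving the claim.

The series $J_{ij}$ is pure by the definition of $q$. The claim shows that $T_l$ is pure. Since $T_l=F_l[T]$, it then propagates purity along the edges of $C$. ∎

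The **Pólya form** $G_i(z,w)$ is $F_i$ itself in the elementary case. For a symmetric function of $Y_j$, it is obtained by substituting $p_1=w_j$ and $p_d=T_j(z^d)$ for $d\ge2$. Then $(\partial_w^\alpha G_i)(z,T(z))=(\partial^\alpha F_i)[T]$.

**Lemma 5.** *Suppose $T_i$ is not a polynomial, $\rho>0$ and $T_i(\rho)<\infty$. Then $G_i$ is holomorphic near the closed polydisc $|z|\le\rho$, $|w_j|\le T_j(\rho)$, where $j$ ranges over its arguments.*

*Proof.* Note that $\rho<1$. The elementary case follows from openness. Otherwise let $A=T_j$ be the argument and put $\tau=A(\rho)<\infty$.

*Multiplicity rules.* Work in the Banach algebra of series in $y_1,y_2,\dots$ with absolutely summable coefficients, and put $y_\lambda=\prod_i y_{\lambda_i}$. Consider
$$P(z,w)=e^{y_1w}\prod_{n\ge1}\Big[e^{-y_1z^n}\Big(1+\sum_{d\ge1}y_dz^{dn}\Big)\Big]^{a_n}.$$
Each bracket is $1+O(|z|^{2n})$ in norm, locally uniformly for $|z|<1$. So $P$ is holomorphic for $|z|<\sqrt\rho$ and all $w$.

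For $|z|\le\rho$ we have $P=e^{y_1(w-A(z))}\sum_\lambda m_\lambda[A]\,y_\lambda$. By Taylor's formula, its $y_\lambda$-coefficient is the Pólya form of $m_\lambda$. Applying the bounded functional $y_\lambda\mapsto c_\lambda$ shows that
$$G_i\text{ is holomorphic on }\{|z|<\sqrt\rho\}\times\mathbb C.\tag{3}$$

*Cycles.* For finite $M$, (3) is clear. For infinite $M$ we have
$$T_i\unrhd\sum_{m\in M}\frac{A^m}{2m},\qquad J_{ij}\unrhd\frac12\sum_{m\in M}A^{m-1}.$$
If $j$ is outside the component of $i$, the first inequality and admissibility give $\tau<1$. If $j$ is inside it, the second inequality and Lemma 3 give $\tau<1$.

Monotonicity of $\ell^d$ norms gives $A(\rho^{d/2})\le\tau^{d/2}$ for $d\ge2$. Here $G_i$ has nonnegative coefficients, and $G_i(\sqrt\rho,\sqrt\tau)\le\sum_m\tau^{m/2}<\infty$. Since $\sqrt\rho>\rho$ and $\sqrt\tau>\tau$, we are done. ∎

## 4. A singularity theorem for systems with mixed signs

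Let $T$ be a finite vector of non-polynomial series in $z\mathbb R_{\ge0}[[z]]$, with $\tau=T(\rho)$ finite for some $\rho>0$. Let $G$ be holomorphic on an open polydisc containing $\{|z|\le\rho,\ |w_j|\le\tau_j\}$, with $T=G(z,T)$. Put $J(z)=G_w(z,T(z))$.

Call $(G,T)$ a **positive pair at $\rho$** if $J(0)$ is nilpotent and, for every $g=\partial_w^\alpha G_i$ and every $N$,
$$g(z,T)\unrhd0,\qquad g(z,T)\unrhd\sum_j\big((\partial_jg)(z,T)\big)^{\le N}T_j^{>N}.\tag{4}$$
No sign condition is placed on the coefficients of $G$ or on $G_z$.

Suppose that in an admissible system a non-polynomial $T_i$ converges at $\rho$. Keep the equations reachable from $i$, and substitute the polynomial coordinates into the others. By (1) and Lemma 5, the result is a positive pair at $\rho$.

For a positive pair, draw $i\to j$ when $J_{ij}\ne0$, and define components and periods as before. For pairs coming from systems this agrees with the earlier graph, by Lemma 1(b). For every $g=\partial^\alpha_wG_i$,
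$$g(\rho,\tau)=0\quad\Longrightarrow\quad g\equiv0.\tag{5}$$
Indeed, nonnegativity gives $g(z,T)=0$. Since no $T_j$ is a polynomial, (4) forces all $w$-derivatives of $g$ to vanish along $T$. Taylor's formula in $w$ then gives $g\equiv0$. In particular, $G_i$ depends on $w_j$ only if $i\to j$.

As in Lemma 3, (4) gives $\operatorname{spr}J_C(\rho)\le1$. Call $C$ **critical** if equality holds. Let $h(i)$ be the largest number of critical components on a path from $i$, counting the component of $i$. Put $s=1-z/\rho$.

**Theorem 6.** *Let $(G,T)$ be a positive pair at $\rho$.*

*(a) Near $\rho$, $T_i=\varphi_i(s^{2^{-h(i)}})$, where $\varphi_i$ is holomorphic at $0$ and $\varphi_i'(0)<0$. In every critical component there are $i,j,l$ with $\partial_j\partial_lG_i(\rho,\tau)>0$.*

*(b) Let $Q$ be a common multiple of the periods of the critical components. Then $T$ continues analytically to each point of $|z|=\rho$ with $z^Q\ne\rho^Q$. Each section $T_{i,r}=\sum_{n\equiv r\ (Q)}t_i(n)z^n$ either has radius greater than $\rho$, or equals $\varphi(s^{2^{-\nu}})$ near $\rho$, with $\varphi$ holomorphic at $0$, $\varphi'(0)<0$ and $1\le\nu\le h(i)$.*

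**Lemma 7.** *Let $C$ be cyclic.*

*(a) $\|(I-J_C(x))^{-1}\|=O(1/(\rho-x))$ as $x\uparrow\rho$.*

*(b) If $|z|=\rho$ and $I-J_C(z)$ is singular, then $C$ is critical and $(z/\rho)^q=1$, where $q$ is its period.*

*Proof.* (a) A walk with $|C|$ steps contains a closed walk, so it has positive weight. Thus, entrywise,
$$J_C(x)^n\le(x/\rho)^{\lfloor n/|C|\rfloor}J_C(\rho)^n.$$
The powers of $J_C(\rho)$ are bounded, since it has a positive eigenvector with eigenvalue at most $1$. Now sum over $n$.

(b) If $J_C(z)\xi=\xi\ne0$, then $|\xi|\le J_C(\rho)|\xi|$. Multiplying by a positive left Perron vector shows that $C$ is critical and that equality holds. Hence $|\xi|$ is positive. Equality in the triangle inequality gives $(z/\rho)^m\xi_j/|\xi_j|=\xi_i/|\xi_i|$ for all $m\in\operatorname{supp}J_{ij}$. Multiply these relations around closed walks. ∎

**Lemma 8.** *If $C$ is critical, then $T_C'(\rho)$ and $J_C'(\rho)$ cannot both be finite.*

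*Proof.* Suppose both are finite. Take $v>0$ with $vJ_C(\rho)=v$, and put $a_N=vT_C^{>N}(\rho)>0$. Finiteness of the derivatives gives $a_N=o(1/N)$ and $\|J_C^{>N}(\rho)\|=o(1/N)$.

By (4), the vector $R_N=T_C^{>N}-J_C^{\le N}T_C^{>N}$ has nonnegative coefficients. Moreover,
$$vR_N(\rho)=vJ_C^{>N}(\rho)\,T_C^{>N}(\rho)=o(a_N/N).$$
At $x=\rho(1-1/N)$ we have
$$T_C^{>N}(x)=(I-J_C^{\le N}(x))^{-1}R_N(x)\le(I-J_C(x))^{-1}R_N(\rho).$$
By Lemma 7(a), $vT_C^{>N}(x)=o(a_N)$. On the other hand,
$$vT_C^{>N}(x)\ge(1-1/N)^{2N}(a_N-a_{2N}).$$
Therefore $a_{2N}/a_N\to1$. This gives $a_{2^m}\ge c\,(3/4)^m$ for some $c>0$, contradicting $a_N=o(1/N)$. ∎

*Proof of Theorem 6(a).* We use induction over components, starting from those with no outgoing edges. Given $C$, let $\theta$ be the minimum of $1$ and the numbers $2^{-h(l)}$, over the out-neighbours $l\notin C$ of $C$.

Put $\zeta=s^\theta$. Both $z$ and these $T_l$ are holomorphic functions of $\zeta$. Substituting them gives
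$$T_C=\Psi(\zeta,T_C),$$
with $\Psi$ holomorphic near $(0,\tau_C)$ and $\Psi_w(0,\tau_C)=J_C(\rho)$. If $\theta<1$, then $dz/d\zeta=0$ at $0$, so
$$-\Psi_\zeta(0,\tau_C)=\sum_{l\notin C:\ 2^{-h(l)}=\theta}\big(J_{il}(\rho)\big)_{i\in C}\,|\varphi_l'(0)|,\tag{6}$$
where $l$ runs over the out-neighbours. This vector is nonnegative and nonzero.

*Noncritical $C$.* By the implicit function theorem, $T_C$ is holomorphic in $\zeta$. If $\theta<1$, its derivative is $(I-J_C(\rho))^{-1}\Psi_\zeta$, which is negative because the inverse matrix is positive. If $\theta=1$, its derivative is $-\rho T_C'(\rho)<0$.

*Critical $C$.* Choose positive right and left Perron vectors $u,v$ of $J_C(\rho)$ with $vu=1$. Put
$$a=\tfrac12\sum_{i,j,l\in C}v_i\,\partial_j\partial_lG_i(\rho,\tau)\,u_ju_l\ge0,\qquad b=-v\Psi_\zeta(0,\tau_C).$$
For real $z\uparrow\rho$, put $y=\tau_C-T_C(z)$ and $\xi=vy>0$.

If $\theta<1$, then $b>0$ by (6). If $\theta=1$, then $\xi/\zeta\to\infty$. Otherwise $T_C'(\rho)$ would be finite, and so would $J_C'(\rho)$ by the chain rule, contradicting Lemma 8.

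We show next that $a>0$. If $a=0$, then $\Psi$ is affine in $w$ by (5). Thus
$$(I-B(\zeta))\,y=\tau_C-\Psi(\zeta,\tau_C),$$
where $B(\zeta)=J_C(z)$ is holomorphic in $\zeta$. There are two cases.

- If $\theta<1$, multiplying by $v$ gives $O(\zeta\|y\|)=b\zeta+O(\zeta^2)$. This contradicts $b>0$.
- If $\theta=1$, note that $I-B(\zeta)$ is invertible for small $\zeta>0$. So $y$ is meromorphic at $\zeta=0$. It is bounded for $\zeta>0$, hence holomorphic, contradicting $\xi/\zeta\to\infty$.

So $a>0$, which proves the second assertion of (a).

Now write $y=\xi u+\eta$ with $v\eta=0$, and consider the equation $\Psi(\zeta,\tau_C-y)-\tau_C+y=0$. The Perron eigenvalue is simple, so $I-J_C(\rho)$ is invertible on $\ker v$. Projecting the equation onto $\ker v$ along $u$ therefore determines a holomorphic function $\eta(\zeta,\xi)=O(|\zeta|+|\xi|^2)$. What remains is a holomorphic scalar equation
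$$-b\zeta+a\xi^2+O(|\zeta|^2+|\zeta\xi|+|\xi|^3)=0.$$
If $\theta=1$, then $\zeta=o(\xi)$ along the solution, so $b\zeta\sim a\xi^2$. Thus $b>0$ in this case too.

The implicit function theorem now gives $\zeta=(a/b)\xi^2(1+O(\xi))$, holomorphic in $\xi$. Taking the positive square root and inverting shows that $\xi$ is holomorphic in $\sqrt\zeta$. So is $T_C$, and
$$T_C=\tau_C-u\sqrt{b/a}\;s^{\theta/2}+O(s^\theta).$$
By the identity theorem, this representation extends from real $z$ to all $z$ near $\rho$ with $|z|<\rho$. ∎

*Proof of Theorem 6(b).* The matrix $I-J(z)$ is block triangular. By Lemma 7(b) it is invertible when $|z|=\rho$ and $z^Q\ne\rho^Q$. Since $T$ is continuous on the closed disc, the implicit function theorem continues it to these points.

The sections solve the split system
$$G_{i,r}(z,w)=\frac1Q\sum_{\omega^Q=1}\omega^{-r}\,G_i\Big(\omega z,\Big(\sum_{r'\bmod Q}\omega^{r'}w_{j,r'}\Big)_j\Big).$$
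It is holomorphic on the required polydisc because $\sum_{r'}T_{j,r'}(\rho)=\tau_j$. Along the solution, the derivative of $G_{i,r}$ in $w_{j_1,r_1},\dots,w_{j_m,r_m}$ is the section of index $r-r_1-\dots-r_m$ of $(\partial_{j_1}\cdots\partial_{j_m}G_i)(z,T)$. So taking sections of (4) proves (4) for the split system. Its Jacobian at $0$ consists of $Q$ copies of $J(0)$.

After substituting the polynomial sections we have a positive pair, to which (a) applies. If $h(i,r)=0$, the section is holomorphic at $\rho$, so its radius exceeds $\rho$ by Pringsheim's theorem.

It remains to show $h(i,r)\le h(i)$. Take an edge of the split graph lying over an edge of a component $C$. Extend the latter to a closed walk and traverse it $Q$ times. This lifts to a closed walk through the given edge, and its vertices are non-polynomial by (4). Hence a path meets at most one split component over each $C$.

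Finally, lift a right Perron vector of $J_C(\rho)$ by $u_{j,r}=u_j$. This shows that a split component over $C$ has spectral radius at most $\operatorname{spr}J_C(\rho)$. So critical components lie over critical components. ∎

## 5. Proofs of Theorems A and B

We use the Flajolet–Odlyzko transfer theorem [7, Chapter VI] in the following form. Let $f$ be analytic in a $\Delta$-domain with finitely many vertices $\rho\omega$, $|\omega|=1$, and let $\alpha\in\mathbb R\setminus\mathbb N$. Suppose that at each vertex
$$f=\text{const}+(\kappa_\omega+o(1))\big(1-z/(\rho\omega)\big)^\alpha.$$
Then
$$f_n=\rho^{-n}n^{-\alpha-1}\Big(\sum_\omega\frac{\kappa_\omega\omega^{-n}}{\Gamma(-\alpha)}+o(1)\Big).$$

*Proof of Theorem B.* Apply Theorem 6 to the equations reachable from $i$. Critical components are nonlinear, which gives the bound on $\nu$.

A section of radius $\rho$ satisfies $T_{i,r}(\omega z)=\omega^rT_{i,r}(z)$ for $\omega^Q=1$. By Theorem 6(b) it is therefore analytic in a $\Delta$-domain with $Q$ vertices. Transfer gives
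$$t_i(n)\sim\frac{Q\varphi'(0)}{\Gamma(-2^{-\nu})}\,\rho^{-n}n^{-1-2^{-\nu}}\qquad(n\equiv r\bmod Q),$$
and the constant is positive. At least one section has radius $\rho$.

For the last assertion we prove slightly more.

> **(†)** If moreover $i$ lies in a cyclic component of period $q$, and $T_i$ is supported on $d+q\mathbb Z$, then this law holds with the same $\nu$ on every subclass of $d+q\mathbb Z$ modulo $Q$, where we take $q\mid Q$.

Indeed, (2) gives $t_i(n+m)\ge t_i(n)$ for large $n$, whenever $m$ is the weight of a closed walk at $i$. These weights form a semigroup with gcd $q$, so they represent every multiple of $q$ modulo $Q$. Hence all the subclasses have the same order of growth, proving (†). Lemma 4 supplies the hypotheses of (†) for nonlinear components. ∎

*Proof of Theorem A.* By Lemma 4, Theorem 6 applies at the radius $\rho<1$ of $C$. Pringsheim's theorem gives $h(i)\ge1$ for $i\in C$. Critical components are nonlinear, so $C$ is the only reachable critical component, and $h(i)=1$.

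Take $Q=q$, the period of $C$. By Lemma 4, $T_i$ is a single section, and transfer proves the theorem. The expansion in the proof of Theorem 6(a) gives
$$c_i=q\,u_i\sqrt{\frac{\rho\;v\,G_z}{2\pi\;v\,G_{ww}(u,u)}}.\tag{7}$$
Here $G$ is the Pólya form of the equations of $C$, with the other unknowns replaced by their series. Its derivatives are evaluated at $(\rho,T_C(\rho))$. ∎

*Proof of Corollary A′.* Introduce an unknown for each subterm, identifying $w$ with the whole term. The subterms containing $w$ form a nonlinear component, and there is no other cyclic component.

The coefficient of $a_n$ in $[z^n]\Theta(A)$ is the sum, over paths from the root of the term to a leaf $w$, of the products of the entries of $L$. It vanishes because $\Theta$ is retro, so $L$ is nilpotent.

If no subterm vanishes at $T$, the system is admissible and Theorem A applies. If $T$ is not a polynomial, then Lemma 1(b), inequality (1) and induction on subterms show that no subterm containing $w$ is a polynomial. So in that case no subterm vanishes. ∎

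**Real coefficients.** If all constructions are elementary, Theorems A and B also hold for nonnegative real coefficients, with $0<\rho<\infty$. Three small changes are needed. Inequality (2) acquires a positive constant factor. In Lemma 4, boundedness of $T_l^{>N}$ gives $\rho<\infty$. In the purity argument one subtracts a small multiple of $z^a+z^b$. This covers the remaining case of [2, Theorem 75].

## 6. Proof of Theorem C

The closure arguments below use the probabilistic form of Hayman's method [11]; compare [9]. Step 3 is a standard subexponential estimate in the spirit of [5].

**Lemma 9.** *Finite sums of regular series are closed under multiplication, and under $\mathrm{Set}_M$ and $\mathrm{MSet}_M$ for eventually periodic $M$.*

*Proof.* We begin with two observations.

First, it suffices to verify (S1)–(S3) for *some* functions $\mu$ and $\sigma>0$. Summing (S3) shows that $(X-\mu)/\sigma$ tends to a standard normal variable, and (S2) gives convergence of moments. So the true mean and standard deviation are $\mu+o(\sigma)$ and $(1+o(1))\sigma$. Since $X\ge0$, we also have $\sigma=o(\mu)$.

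Second, the modulus $Q$ may be replaced by any multiple $Q'$, by splitting into sections. For power type this is clear. For saddle type, (S3) shows that each subclass has probability tending to $Q/Q'$, so it inherits (S1)–(S3). We may therefore use a common modulus $Q$.

**Step 1: products.** Let $f,g$ be regular, not both monomials, and let $f$ have radius $\rho$ no larger than that of $g$. If the radii agree and one of them has saddle type, let $f$ be that one.

Suppose $f$ has power type. If $g$ has larger radius, dominated convergence shows that $fg$ has the same exponent as $f$. If the radii agree, with exponents $\beta_1,\beta_2>0$, the convolution is a Riemann sum for a beta integral and has exponent $\beta_1+\beta_2$. In the remaining case, splitting the convolution at $n/2$ and using dominated convergence gives exponent $\max(\beta_1,\beta_2)$.

Suppose $f$ has saddle type. The variable of $fg$ is an independent sum $X+X'$, and on the appropriate class
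$$\sigma\,\mathbb P(X+X'=n)=Q\,\mathbb E\,\mathcal N\Big(\frac{n-\mu-X'}{\sigma}\Big)+o(1)\tag{8}$$
uniformly in $n$.

If $g$ has larger radius or power type, then $g(\rho e^{-\delta})$ is asymptotic to a constant times a power of $\delta$. Since $1/\sigma=o(\delta)$,
$$\mathbb E\,e^{yX'/\sigma}=g(re^{y/\sigma})/g(r)\to1$$
for each real $y$. So $X'/\sigma\to0$ in probability, and (S1)–(S3) hold for $fg$ with the same $\mu,\sigma$.

If $g$ has saddle type and radius $\rho$, with parameters $\mu',\sigma'$, use $\mu+\mu'$ and $(\sigma^2+\sigma'^2)^{1/2}$. Conditions (S1) and (S2) are immediate. For (S3), pass to a subsequence and exchange the factors if necessary, so that $\sigma'/\sigma$ converges in $[0,1]$. Then (8) and the normal limit of $X'$ give (S3).

**Step 2: reduction.** Let $\Delta$ be Set or MSet, with $\Delta_0=1$. We have
$$\Delta_m[f+g]=\sum_j\Delta_j[f]\,\Delta_{m-j}[g].$$
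Take $Q$ divisible by the period of $M$, and take $N$ large. Partition $\mathbb N$ into the singletons below $N$ and the progressions $a+Q\mathbb N$ with $N\le a<N+Q$. Whether a sum of integers lies in $M$ depends only on their cells.

By Step 1, it therefore suffices to treat one regular $f$, with $M=\{a\}$ or $M=a+Q\mathbb N$, where $a\ge1$. The series $\Delta_M[f]$ is supported on $ad+Q\mathbb Z$. If $f=z^d$, it is zero, a monomial, or $z^{ad}/(1-z^{dQ})$, so this case is done.

**Step 3: power type with $\beta<0$.** Here $f(\rho)<\infty$ and $\rho<1$. The proof of (3) shows that the Pólya form $G=\sum g_{ij}z^iw^j$ of $\Delta_M$ at $f$ is holomorphic for $|z|<\sqrt\rho$ and all $w$. Also, $g_{ij}\ne0$ implies $i+jd\equiv ad\pmod Q$.

For such $i,j$ with $j\ge1$, and for $n\equiv ad$, the convolution argument of Step 1 gives
$$\rho^nn^{1-\beta}[z^n]\,z^if^j\to c\,\rho^i\,j\,f(\rho)^{j-1}.$$
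One of the $j$ factors contributes at least $(n-i)/j$ to the degree. So the left side is $O\big((i+1)^2j^3\rho^if(\rho)^{j-1}\big)$, uniformly in $n$. The terms with $j=0$ are exponentially negligible.

By dominated convergence, $\Delta_M[f]$ has power type with exponent $\beta$ and constant $c\,G_w(\rho,f(\rho))$. This constant is positive by Lemma 1.

From now on $f$ has saddle type, or power type with $\beta>0$.

**Step 4: $M=\{a\}$.** We may assume $a\ge2$. The difference $\Delta_a[f]-f^a/a!$ is a linear combination of products of at most $a-1$ factors $f(z^j)$.

For power type, each factor has coefficients $O(\rho^{-n}n^{\beta-1})$, because $\rho\le1$. So the difference has coefficients $O(\rho^{-n}n^{(a-1)\beta-1})$, which are negligible.

For saddle type, the absolute values of the terms of the difference at $r$ sum to $O(f(r)^{a-1})$. By (S1) this is $o(f(r)^a/\sigma)$. So (S1) and (S3) pass from $f^a$ to $\Delta_a[f]$. Condition (S2) passes because $\Delta_a[f]\unlhd f^a$.

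**Step 5: $M=a+Q\mathbb N$.** We show that $\Delta_M[f]$ has saddle type. Put $W=f(r)\to\infty$, and let $c$ denote positive constants. As $r\uparrow\rho$:

- **(i)** $1/\delta=O(\mu)$, $\sigma=O(\mu)$, $\sigma\to\infty$, and $\mathbb E\,e^{cX/\mu}=O(1)$;
- **(ii)** $\mathbb P(X=n)\ge c/\sigma$ for $n\in[\mu,\mu+\sigma]$ with $n\equiv d\pmod Q$;
- **(iii)** $W\sigma^2/\mu^2\ge(W\mu)^c$.

For saddle type these follow from (S1)–(S3). For power type they follow from $W\asymp\delta^{-\beta}$, $\mu\sim\beta/\delta$ and $\sigma\sim\sqrt\beta/\delta$.

Let $\epsilon=1$ for Set and $\epsilon=-1$ for MSet. For $\omega^Q=1$ put
$$P_\omega(z)=\sum_{m\ge0}\omega^m\Delta_m[f]=\prod_n(1+\epsilon\omega z^n)^{\epsilon f_n},\qquad U=\frac1Q\sum_\omega\omega^{-a}P_\omega.$$
Then $U-\Delta_M[f]$ is a sum of terms $\Delta_m[f]$ with $m<a$.

*The central estimate.* Let $\Lambda(y)=\log P_1(re^y)$. Then $\Lambda(0)\ge W/2$ and $\Lambda''(0)\ge W\mu^2/4$.

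Take complex $y$ with $|y|\le\kappa/\mu$, where $\kappa$ is a small constant, and put $x=re^{\operatorname{Re}y}$. Then $x\le e^{-\delta/2}$, so $1/(1-x^n)\le1+2/(n\delta)$. For $j=1,2,3$, (i) gives
$$|\Lambda^{(j)}(y)|\le2\sum_n\frac{f_nn^jx^n}{(1-x^n)^j}\le2W\,\mathbb E\big[(X+2/\delta)^je^{\kappa X/\mu}\big]=O(W\mu^j).$$
Put $\mu_*=\Lambda'(0)=O(W\mu)$ and $\sigma_*^2=\Lambda''(0)\asymp W\mu^2$. For bounded complex $y$, Taylor's formula gives
$$\Lambda(y/\sigma_*)=\Lambda(0)+\mu_*y/\sigma_*+y^2/2+O(W^{-1/2}).\tag{9}$$

*The remaining arcs.* For $0\le x<1$ and either sign,
$$\left|\frac{1+\epsilon xe^{i\psi}}{1+\epsilon x}\right|^{\epsilon}\le\exp\Big(-\frac x4(1-\cos\psi)\Big).$$
Hence
$$|P_\omega(re^{i\psi})|\le P_1(r)\,e^{-WD/4},\qquad D=\mathbb E\big[1-\operatorname{Re}(\omega e^{i\psi X})\big].$$
We bound $D$ below using only the window in (ii).

- For $|\psi|\le\kappa/\mu$, with $\kappa$ small, we get $D\ge c\mu^2\psi^2$ if $\omega=1$, and $D\ge c$ if $\omega\ne1$.
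- For $\kappa/\mu\le|\psi|\le\pi/Q$, summing the geometric progression over the window gives $D\ge c\min(1,\sigma^2\psi^2)\ge c\sigma^2/\mu^2$ for every $\omega$.

So for $\omega=1$ and $|\psi|\le\kappa/\mu$ we have the bound $P_1(r)e^{-c\sigma_*^2\psi^2}$. For all other $\omega$ and $\psi$ with $|\psi|\le\pi/Q$, (iii) gives the uniform bound $o(P_1(r)/\sigma_*)$. In particular, $U(r)\sim P_1(r)/Q$.

*Conclusion.* For $n\equiv ad\pmod Q$, Cauchy's formula and rotational symmetry give
$$r^n[z^n]U=\frac1{2\pi}\sum_\omega\omega^{-a}\int_{-\pi/Q}^{\pi/Q}P_\omega(re^{i\psi})e^{-in\psi}\,d\psi.$$
By (9) and dominated convergence, this equals
$$\frac{P_1(r)}{\sigma_*}\Big(\mathcal N\Big(\frac{n-\mu_*}{\sigma_*}\Big)+o(1)\Big),$$
uniformly in $n$.

By (i) and (iii), $\log(W\mu)=o(W)$. So the terms with $m<a$ contribute $O(W^a)=o(P_1(r)/\sigma_*)$. This proves (S3) for $\Delta_M[f]$, with parameters $\mu_*,\sigma_*$. Condition (S2) follows from (9) and $\Delta_M[f]\unlhd P_1$. Finally, $\delta\sigma_*\ge c\sqrt W$, $\log\mu_*=o(W)$ and $\Lambda(0)\ge W/2$ give (S1). ∎

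*Proof of Theorem C.* After zero unknowns are deleted, a system as in the theorem is admissible. Let $\mathcal S$ consist of $0$ and those coordinates of such systems that are finite sums of regular series. It contains $z$. By Lemma 9 it is closed under sums, products, $\mathrm{Set}_M$ and $\mathrm{MSet}_M$.

*Closure under Seq.* Let $0\ne R\in\mathcal S$ and $S=R/(1-R)$. Adjoin the equation $S=R+RS$. It forms a cyclic component of period $q=\gcd\operatorname{supp}R$, and $S$ is supported on $q\mathbb Z$. Let $\rho\le1$ be the radius of $S$. Then $R(\rho)\le1$.

If $R(\rho)<1$, then $S(\rho)<\infty$, and (†) shows that $S$ is a sum of sections of power type.

If $R(\rho)=1$, then either $R$ is a polynomial or Theorem 6 applies to it at $\rho$. In both cases $R$ is analytic in a $\Delta$-domain with finitely many vertices and is continuous at them. Also $1-R\sim cs^\theta$ at $\rho$, with $c>0$ and $\theta\in\{1,\frac12,\frac14,\dots\}$.

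On the closed disc, $R(z)=1$ only when $z^q=\rho^q$. At these $q$ points $S$ has the same expansion by symmetry, and it is bounded near the other vertices. Transfer gives
$$[z^n]S\sim\frac{q}{c\,\Gamma(\theta)}\,\rho^{-n}n^{\theta-1}\qquad(q\mid n).$$
So $S\in\mathcal S$. For eventually periodic $M$, $\mathrm{Seq}_M[R]$ is a finite sum of terms $R^a$ and $R^a/(1-R^b)$, so it also lies in $\mathcal S$.

*Induction over components.* Suppose that all coordinates reachable from $C$ and outside it lie in $\mathcal S$. If $C$ is not cyclic, the closure properties apply. If $C$ is nonlinear, the last assertion of Theorem B applies.

Otherwise the equations of $C$ read $T_C=A+BT_C$. Here $A$ has entries in $\mathcal S$, $B$ has entries in $\mathbb N+\mathcal S$, and $B(0)$ is nilpotent. In particular $B_{11}(0)=0$, so
$$T_1=(1+\mathrm{Seq}[B_{11}])\Big(A_1+\sum_{j\ne1}B_{1j}T_j\Big).$$
Substituting this gives a smaller system of the same form, since it creates no closed walk of weight zero. Repeating the elimination shows that every coordinate of $T_C$ lies in $\mathcal S$. ∎

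*Proof of Corollary C′.* We use Compton's equations ([14]; restated in [4, §3]). They say that an MSO class of trees is a disjoint union of some of finitely many classes whose generating functions satisfy
$$T_i=z\sum_{\gamma\in\Gamma_i}\prod_j\mathrm{MSet}_{\gamma_j}[T_j].$$
Each $\Gamma_i$ is finite, each $\gamma_j$ is $\{m\}$ or $\{m,m+1,\dots\}$ with $m\ge0$, and $\mathrm{MSet}_{\{0\}}=1$. The factor $z$ makes this system well founded, so Theorem C applies.

Choose a common modulus $Q$ for the summands. Each non-monomial summand $f$, of radius $\rho$, satisfies $f_{n+Q}/f_n\to\rho^{-Q}$ on its class. For power type this is clear, and for saddle type it follows from (S3) at $r=r_n$. On each class the summands of least radius dominate the others exponentially, which gives the ratio limit. ∎

## References

1. C. Banderier and M. Drmota, Formulae and asymptotics for coefficients of algebraic functions, *Combin. Probab. Comput.* 24 (2015), 1–53.
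2. J. P. Bell, S. N. Burris and K. A. Yeats, Counting rooted trees: the universal law $t(n)\sim C\rho^{-n}n^{-3/2}$, *Electron. J. Combin.* 13 (2006), R63.
3. J. P. Bell, S. N. Burris and K. A. Yeats, Characteristic points of recursive systems, *Electron. J. Combin.* 17 (2010), R121.
4. J. P. Bell, S. N. Burris and K. A. Yeats, Monadic second-order classes of forests with a monadic second-order 0–1 law, arXiv:1004.1128.
5. J. Chover, P. Ney and S. Wainger, Functions of probability measures, *J. Analyse Math.* 26 (1973), 255–302.
6. M. Drmota, Systems of functional equations, *Random Structures Algorithms* 10 (1997), 103–124.
7. P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
8. A. Genitrini, Full asymptotic expansion for Pólya structures, arXiv:1605.00837.
9. B. L. Granovsky and D. Stark, Asymptotic enumeration and logical limit laws for expansive multisets and selections, arXiv:math/0407322.
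10. F. Harary, R. W. Robinson and A. J. Schwenk, Twenty-step algorithm for determining the asymptotic number of trees of various species, *J. Austral. Math. Soc. Ser. A* 20 (1975), 483–503.
11. W. K. Hayman, A generalisation of Stirling's formula, *J. Reine Angew. Math.* 196 (1956), 67–95.
12. S. P. Lalley, Finite range random walk on free groups and homogeneous trees, *Ann. Probab.* 21 (1993), 2087–2130.
13. C. Pivoteau and B. Salvy, Effective asymptotics of combinatorial systems, arXiv:2508.20008.
14. A. R. Woods, Coloring rules for finite trees, and probabilities of monadic second order sentences, *Random Structures Algorithms* 10 (1997), 453–485.
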